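\documentclass[12pt]{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}

\title{On the reconstruction of almost all graphs from their polynomial decks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $G$, the polynomial deck of $G$ is the multiset of the characteristic polynomials of its $n$ vertex-deleted subgraphs. Cvetkovi\'c asked in 1973 whether it determines the characteristic polynomial of $G$. We prove that it does for almost all graphs, and that it even determines the graph: for large $n$, a uniformly random graph on $n$ labelled vertices is determined up to isomorphism by its polynomial deck with probability at least
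\begin{equation*}
1-2^{-\sqrt n/100}.
\end{equation*}
Earlier results of Hagos and Xiang identify almost all graphs when the polynomial deck of the complement is also given. We further show that $G$ is determined by its polynomial deck whenever $4\mid n$ and $2^{-n/2}\det W(G)$ is odd, where $W(G)$ is the walk matrix.
\end{abstract}

\section{Introduction}
For a simple graph $G$ with adjacency matrix $A$, let $\phi_G=\det(xI-A)$ be its \emph{characteristic polynomial}. The \emph{polynomial deck} of $G$ is the multiset
\begin{equation*}
\mathcal{P}(G)=\{\phi_{G-u}\colon\, u\in V(G)\}.
\end{equation*}
The sum of its members is the derivative of $\phi_G$, so $\mathcal{P}(G)$ determines $\phi_G$ up to the constant term. The \emph{polynomial reconstruction problem}, raised by Cvetkovi\'c in 1973 and first studied in \cite{gutman}, asks whether the constant term is also determined when $G$ has at least three vertices. It is a spectral counterpart of the Kelly--Ulam reconstruction conjecture, in which the subgraphs $G-u$ themselves are given. From those subgraphs one can always recover $\phi_G$, by a theorem of Tutte \cite{tutte}, and one can almost always recover $G$; see Bollob\'as \cite{bollobas}.

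\begin{definition}\normalfont
A graph $G$ is \emph{polynomially reconstructible} if $\mathcal{P}(H)=\mathcal{P}(G)$ implies $\phi_H=\phi_G$. It is \emph{determined by its polynomial deck} if $\mathcal{P}(H)=\mathcal{P}(G)$ implies $H\cong G$.
\end{definition}

The second property implies the first, and some graphs do not have it \cite{schwenk}. For instance, strongly regular graphs with the same parameters have the same polynomial deck. The first property has been established for regular graphs, trees, unicyclic graphs and a number of other classes; we refer to the survey of Sciriha and Stani\'c \cite{sciriha}. As far as we know, neither property has been proved for a positive proportion of all graphs.

The closest general results either use more data or recover only part of the constant term. Write $\overline{G}$ for the complement of an $n$-vertex graph $G$, write $e$ for the all-ones vector, and let $W(G)=[e,Ae,\ldots,A^{n-1}e]$ be the \emph{walk matrix}.

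\begin{proposition}[\cite{hagos}]\label{hagos}
If $n\ge3$, then the multiset of pairs $(\phi_{G-u},\phi_{\overline{G}-u})$ determines $\phi_G$ and $\phi_{\overline{G}}$.
\end{proposition}

\begin{proposition}[\cite{spier}]\label{spier}
Let $n\ge 3$. If $n$ is even or $\rank_2W(G)<\lceil n/2\rceil$, then $\mathcal{P}(G)$ determines $\phi_G$ modulo $4$.
\end{proposition}

Recently, Xiang \cite{xiang} proved that almost every graph is determined by the pair $(\phi_G,\phi_{\overline G})$. Together with Proposition \ref{hagos}, this identifies almost every graph from the paired polynomial decks of $G$ and $\overline{G}$. We show that the complement is not needed. Let $G(n,1/2)$ denote a uniformly random graph on $[n]=\{1,\ldots,n\}$.

\begin{theorem}\label{main}
For all sufficiently large $n$, the graph $G(n,1/2)$ is determined by its polynomial deck with probability at least $1-2^{-\sqrt n/100}$. In particular, almost all graphs are polynomially reconstructible.
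\end{theorem}

This settles the problem for almost all graphs. Whether every graph with at least three vertices is polynomially reconstructible remains open.

The idea behind the proof is taken from Wang, Luo and Wang \cite{wlw}. To bound the levels of rational orthogonal matrices at an odd prime $p$, they replace the field $\Z/p\Z$ by the local rings $\Z/p^k\Z$, where a quadratic relation turns a congruence modulo $p^\tau$ into one modulo $p^{2\tau}$. We use this doubling with $p=2$. Our quadratic relation is Jacobi's identity for the squared entries of the adjugate of $xI-A$, whose use in reconstruction goes back to Tutte \cite{tutte}. Over $\Z/2\Z$ the identity gives only about half of the information in each entry, because $\phi_G$ is essentially a square there. Over $\Z/4\Z$ it gives nearly all of the other half. The remaining ambiguity is removed by the vertex degrees. The proof does not depend on the theorems of \cite{hagos,spier,wlw,xiang}.

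Sec.~\ref{pre} collects identities for characteristic polynomials and reduces them modulo $4$. Theorem \ref{main} is proved in Sec.~\ref{pf}. In Sec.~\ref{dis} we derive a criterion for individual graphs in terms of $\det W(G)$ and state a conjecture.

\section{Preliminaries}\label{pre}
Let $G$ be a graph on $[n]$, and write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. We abbreviate $\phi_G$, $\phi_{G-u}$ and $\phi_{G-u-v}$ to $\phi$, $\phi_u$ and $\phi_{uv}$. The graph without vertices has characteristic polynomial $1$. We compute in the ring $\Z((x^{-1}))$ of Laurent series in $x^{-1}$, where monic polynomials are units, and in its reductions modulo $2$ and $4$. Put $N_k=e^\T A^ke$ and
\begin{equation*}
R=(xI-A)^{-1}=\sum_{k\ge0}A^kx^{-k-1},\qquad P=\phi R,\qquad y=Re,\qquad F=e^\T Re.
\end{equation*}
Thus $P$ is the adjugate of $xI-A$, and $F=\sum_{k\ge0}N_kx^{-k-1}$. For a polynomial $f$ and $k\ge0$,
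\begin{equation}\label{coef}
\text{the coefficient of $x^{-k-1}$ in $fR$ is $A^kf(A)$.}
\end{equation}
Let $R^{(u)}$, $y^{(u)}$ and $F^{(u)}$ be the corresponding objects for $G-u$. The following identities are standard consequences of Cramer's rule, Jacobi's theorem on the minors of an adjugate, and the Schur complement formula; see \cite[Chapter 4]{godsil} and \cite{gm}.

\begin{proposition}\label{ident}
For distinct vertices $u$ and $v$, the following hold.

\textup{(i)} $P_{uu}=\phi_u$ and $\phi'=\sum_u\phi_u$.

\textup{(ii)} Every $2\times2$ minor of $P$ is divisible by $\phi$, and $\phi_u\phi_v-P_{uv}^2=\phi\phi_{uv}$.

\textup{(iii)} $F-F^{(u)}=y_u^2/R_{uu}$.

\textup{(iv)} $\phi/\phi_u=x-b^\T R^{(u)}b$, where $b$ is the indicator vector of the neighbourhood of $u$.
\end{proposition}

If $f\equiv h\pmod 2$, then $f^2\equiv h^2\pmod4$. Hence, for a polynomial or series $f$ over $\F=\Z/2\Z$, both $f^2$ and $2f$ are well defined modulo $4$. We use this convention in all congruences modulo $4$.

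A matrix over $\F$ is \emph{alternating} if it is symmetric with zero diagonal. An alternating matrix of odd order is singular, so only the powers $x^{n-2j}$ occur in $\phi$ modulo $2$. This justifies the next definition.

\begin{definition}\normalfont
Let $\psi,\omega\in\F[x]$ be the unique polynomials such that
\begin{equation*}
\phi\equiv x^\epsilon\psi^2+2\omega\pmod 4.
\end{equation*}
Here $\psi$ is monic of degree $m$, and $\deg\omega<n$. The corresponding polynomials of $G-u$ and $G-u-v$ are denoted by $\psi_u,\omega_u$ and $\psi_{uv},\omega_{uv}$, so that
\begin{equation*}
\phi_u\equiv x^{1-\epsilon}\psi_u^2+2\omega_u,\qquad \phi_{uv}\equiv x^\epsilon\psi_{uv}^2+2\omega_{uv}\pmod4.
\end{equation*}
\end{definition}

Let $w_k\in\F^n$ be the reduction of $A^ke$, and let $U$ be the span of all the $w_k$. The \emph{minimal polynomial} of a vector $z\in\F^n$ is the monic $\mu\in\F[x]$ of least degree with $\mu(A)z=0$. For $z=e$ its degree is $\dim U=\rank_2W(G)$. We set
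\begin{equation*}
\kappa(G)=\lceil n/2\rceil-\dim U.
\end{equation*}
Write $\wt(z)$ for the Hamming weight of $z$, and put $q_D(z)=\sum_{i<j}D_{ij}z_iz_j\in\F$ for an alternating matrix $D$. Directly from the definitions,
\begin{equation}\label{walks}
N_{2k}\equiv\wt(w_k),\qquad N_{2k+1}\equiv 2q_A(w_k)\pmod4.
\end{equation}

The last assertion of the next lemma is due to Wang \cite{wang2017}.

\begin{lemma}\label{ylem}
Over $\F$ we have $R_{uu}=xy_u^2$ and $y_u=\psi_u/(x^\epsilon\psi)$. Consequently, the minimal polynomial of $e$ divides $x^\epsilon\psi$.
\end{lemma}
\begin{proof}
Let $z$ be the $u$-th column of $R$. Modulo $2$,
\begin{equation*}
R_{uu}=z^\T(xI-A)z=x\sum_iz_i^2=x\Big(\sum_iz_i\Big)^2=xy_u^2.
\end{equation*}
Also $R_{uu}=\phi_u/\phi=x\psi_u^2/(x^\epsilon\psi)^2$, and square roots are unique in characteristic $2$. Finally, $x^\epsilon\psi y$ has polynomial entries, so the last assertion follows from \eqref{coef}.
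\end{proof}

Squaring the formula for $y_u$ gives information modulo $4$. The outcome is an explicit form of the fact, known from \cite{ji,spier}, that $\phi$ determines the numbers of walks modulo $4$.

\begin{lemma}\label{Flem}
We have $xF\equiv n+2\omega/\phi\pmod4$. Thus $N_k$ is even for $k\ge1$, and over $\F$,
\begin{equation}\label{series}
\frac{\omega}{x^\epsilon\psi^2}=\sum_{k\ge1}\frac{N_k}{2}\,x^{-k}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $n$, the cases $n\le1$ being trivial. By Proposition \ref{ident} (iii) and Lemma \ref{ylem},
\begin{equation*}
xF-xF^{(u)}=\frac{xy_u^2\,\phi}{\phi_u}\equiv\frac{\phi}{x^\epsilon\psi^2}\cdot\frac{x^{1-\epsilon}\psi_u^2}{\phi_u}\equiv1+\frac{2\omega}{\phi}-\frac{2\omega_u}{\phi_u}\pmod4.
\end{equation*}
Adding $xF^{(u)}\equiv n-1+2\omega_u/\phi_u$ gives the result.
\end{proof}

The adjacency matrix of $G(n,1/2)$ is a uniformly random alternating matrix over $\F$. We shall reveal it one vector at a time. Orthogonal complements always refer to the standard bilinear form.

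\begin{lemma}\label{expose}
Let $A$ be a uniformly random alternating matrix of order $n$ over $\F$.

\textup{(i)} Let $z_1,\ldots,z_k$ be linearly independent. Given $Az_1,\ldots,Az_{k-1}$, the vector $Az_k$ is uniform on a coset of $\{z_1,\ldots,z_k\}^\perp$.

\textup{(ii)} For fixed $z\ne0$ and a fixed monic $\mu$, the minimal polynomial of $z$ equals $\mu$ with probability at most $2^{\deg\mu-n}$.
\end{lemma}
\begin{proof}
(i) Under the conditioning, $A$ is uniform on a coset of the space of alternating matrices $D$ with $Dz_1=\cdots=Dz_{k-1}=0$. For such $D$, the vector $Dz_k$ lies in $\{z_1,\ldots,z_k\}^\perp$. Every $a$ in this subspace occurs: choose $b$ with $b^\T z_k=1$ and $b^\T z_i=0$ for $i<k$, and take $D=ab^\T+ba^\T$.

(ii) Let $k=\deg\mu$, which we may assume to be positive, and condition on $z,Az,\ldots,A^{k-1}z$. These vectors must be independent, and $A^kz$ must equal a prescribed combination of them. Now apply (i).
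\end{proof}

Finally, let $\nu(f)$ be the number of monic divisors of a nonzero $f\in\F[x]$. For monic $f$, the number $\nu(f)^2$ is at most the number of ordered factorizations of $f$ into four monic factors, because $(j+1)^2\le\binom{j+3}{3}$. Summing over all monic $f$ of degree $m$, we get
\begin{equation}\label{divs}
\sum_{f}\nu(f)\le\sum_f\nu(f)^2\le\binom{m+3}{3}2^m\le(m+1)^32^m.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{pf}
We first study an arbitrary pair of graphs $G$ and $H$ on $[n]$, $n\ge3$, with $\mathcal{P}(G)=\mathcal{P}(H)$. Label $H$ so that $\phi_{H-u}=\phi_{G-u}$ for every $u$. Let $B$ be the adjacency matrix of $H$, and mark the other objects attached to $H$ with a tilde. By Proposition \ref{ident} (i),
\begin{equation*}
\tilde\phi=\phi+c\quad\text{for some integer $c$.}
\end{equation*}
The coefficient of $x^{n-2}$ shows that $G$ and $H$ have equally many edges. The same is true of $G-u$ and $H-u$, so every vertex has the same degree in $G$ and in $H$. For $u\ne v$, put $\gamma_{uv}=\psi_{uv}+\tilde\psi_{uv}\in\F[x]$.

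\begin{lemma}\label{key}
Let $u\ne v$. Over $\F$ we have
\begin{equation}\label{Puv}
P_{uv}=x^{1-\epsilon}\psi_u\psi_v+x^\epsilon\psi\psi_{uv}.
\end{equation}
If $c$ is even, then over $\F$ we also have $\tilde\psi=\psi$, $\tilde\omega=\omega+c/2$,
\begin{equation}\label{Rdiff}
R_{uu}+\tilde R_{uu}=0,\qquad R_{uv}+\tilde R_{uv}=\gamma_{uv}/\psi,
\end{equation}
and
\begin{equation}\label{keyeq}
\omega\psi_{uv}^2+\tilde\omega\tilde\psi_{uv}^2+x^{1-\epsilon}\psi_u\psi_v\psi\gamma_{uv}\equiv0\pmod{\psi^2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $a=x^{1-\epsilon}\psi_u\psi_v$ and $b=x^\epsilon\psi\psi_{uv}$. Modulo $2$, Proposition \ref{ident} (ii) reads $P_{uv}^2=a^2+b^2$, which is \eqref{Puv}. Hence, modulo $4$,
\begin{equation*}
P_{uv}^2\equiv a^2+2ab+b^2,\qquad \phi\phi_{uv}\equiv b^2+2x^\epsilon(\psi^2\omega_{uv}+\omega\psi_{uv}^2).
\end{equation*}
Substituting these into the same identity, we obtain
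\begin{equation}\label{second}
\phi_u\phi_v-a^2\equiv2x^\epsilon\Big(\omega\psi_{uv}^2+a\psi\psi_{uv}+\psi^2\big(\omega_{uv}+x^\epsilon\psi_{uv}^2\big)\Big)\pmod4.
\end{equation}

Now let $c$ be even. The formulas for $\tilde\psi$ and $\tilde\omega$ follow from the definition. The polynomials $\phi_u$, $\phi_v$ and $a$ are the same for both graphs, and $\tilde\phi=\phi=x^\epsilon\psi^2$ over $\F$. Thus \eqref{Rdiff} follows from $P_{uu}=\tilde P_{uu}$ and \eqref{Puv}. The left side of \eqref{second} is also the same for both graphs. Therefore the expression in the large parentheses is the same element of $\F[x]$ for $G$ and for $H$. Reducing this equality modulo $\psi^2$ gives \eqref{keyeq}.
\end{proof}

The next lemma recovers the constant term modulo $4$. Part (i) is a special case of Proposition \ref{spier}, and we include a proof to keep the argument self-contained. Part (ii) needs no assumption on $\rank_2W(G)$.

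\begin{lemma}\label{const}
We have $c\equiv0\pmod4$ if $G$ satisfies one of the following conditions.

\textup{(i)} $n$ is even, and $\psi+\psi(0)$ is not of the form $x\sigma^2$ with $\sigma\in\F[x]$.

\textup{(ii)} $n$ is odd, and $\psi$ has a simple root in the algebraic closure of $\F$ which is not a root of $\psi_1\psi_2\psi_3\psi_{12}\psi_{13}\psi_{23}$.
\end{lemma}
\begin{proof}
\emph{Case 1}: condition (i) holds. Suppose first that $c$ is odd, say $c=1+2c'$. Then $\tilde\psi=\psi+1$ and $\tilde\omega=\omega+\psi+c'$. Since $\deg\psi_u=m-1$, Lemma \ref{ylem} gives
\begin{equation*}
y_u+\tilde y_u=\frac{\psi_u}{\psi\tilde\psi}=O(x^{-m-1})
\end{equation*}
over $\F$. Thus $w_k=\tilde w_k$ for $k<m$. By \eqref{walks}, $N_k\equiv\tilde N_k\pmod4$ for all even $k<n$. On the other hand,
\begin{equation*}
\frac{\omega}{\psi^2}+\frac{\tilde\omega}{\tilde\psi^2}=\frac{\psi+c'}{\psi^2}+\frac{\tilde\omega}{\psi^2\tilde\psi^2}=\frac1\psi+O(x^{-n}).
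\end{equation*}
By \eqref{series}, the series $1/\psi$ has no term $x^{-k}$ with $k$ even and $0<k<n$. Its leading term is $x^{-m}$, so $m$ is odd, and $x^m/\psi$ has no term $x^{-j}$ with $j$ odd and $j<m$. The reciprocal series $\psi/x^m$ then has the same property. This says that only odd powers of $x$ occur in $\psi+\psi(0)$, contrary to (i). Hence $c$ is even.

Since $\phi F=e^\T Pe$ is a polynomial, Lemma \ref{Flem} shows that $n\phi(0)+2\omega(0)\equiv0\pmod4$. As $n$ is even, this gives $\phi(0)\equiv\psi(0)^2-n\psi(0)\pmod4$. The same formula holds for $H$, and $\tilde\psi=\psi$. Therefore $4\mid c$.

\smallskip
\noindent\emph{Case 2}: condition (ii) holds. Here $\phi(0)$ and $\tilde\phi(0)$ are even, and so is $c$. Suppose that $c\equiv2\pmod4$, so that $\tilde\omega=\omega+1$. Let $\lambda$ be a root as in (ii). For distinct $u,v\in\{1,2,3\}$ put
\begin{equation*}
t_{uv}=\frac{\gamma_{uv}(\lambda)}{\psi_u(\lambda)\psi_v(\lambda)}.
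\end{equation*}
The left side of \eqref{keyeq} and its derivative both vanish at $\lambda$. Squares have derivative zero, so the vanishing of the derivative means that
\begin{equation*}
t_{uv}\big(\omega'(\lambda)t_{uv}+\psi'(\lambda)\big)=0.
\end{equation*}
Since $\psi'(\lambda)\ne0$, the nonzero elements among $t_{12},t_{13},t_{23}$ are all equal.

Next, $P_{33}=\psi_3^2$ over $\F$, and \eqref{Puv} gives
\begin{equation*}
P_{33}P_{12}+P_{13}P_{23}=x\psi\psi_3(\psi_3\psi_{12}+\psi_2\psi_{13}+\psi_1\psi_{23})+x^2\psi^2\psi_{13}\psi_{23}.
\end{equation*}
This is divisible by $x\psi^2$ by Proposition \ref{ident} (ii). Hence $\psi_3\psi_{12}+\psi_2\psi_{13}+\psi_1\psi_{23}$ vanishes at $\lambda$. Adding the same relation for $H$ yields $t_{12}+t_{13}+t_{23}=0$. Three equal nonzero elements do not sum to zero in characteristic $2$, so some $t_{uv}$ is zero. For this pair $\tilde\psi_{uv}(\lambda)=\psi_{uv}(\lambda)$, and evaluating \eqref{keyeq} at $\lambda$ gives $\psi_{uv}(\lambda)^2=0$. This contradicts the choice of $\lambda$.
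\end{proof}

\begin{lemma}\label{kernel}
Let $g=\gcd(\psi,\omega)$, and let $V$ be the kernel of $g(A)$ in $\F^n$. Then
\begin{equation*}
\dim V\le\deg g+2\kappa(G)+1.
\end{equation*}
If $4\mid c$, then every column of $A+B$, reduced modulo $2$, lies in $V$.
\end{lemma}
\begin{proof}
Let $f_1\mid\cdots\mid f_n$ be the diagonal entries of the Smith normal form of $xI-A$ over $\F[x]$, and put $h=f_1\cdots f_{n-1}$. Then
\begin{equation*}
\dim V=\sum_i\deg\gcd(g,f_i)\le\deg g+\deg h.
\end{equation*}
The polynomial $h$ divides $\phi$ and every minor of order $n-1$, in particular every $\phi_u$. Hence $h\mid xr^2$, where $r=\gcd(\psi,\psi_1,\ldots,\psi_n)$. By Lemma \ref{ylem}, the vector $(x^\epsilon\psi/r)y$ has polynomial entries. So \eqref{coef} gives $\dim U\le\lceil n/2\rceil-\deg r$, that is, $\deg r\le\kappa(G)$. This proves the first assertion.

Now let $4\mid c$. Then $\tilde\omega=\omega$, and \eqref{keyeq} becomes
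\begin{equation}\label{quad}
\gamma\big(\omega\gamma+x^{1-\epsilon}\psi_u\psi_v\psi\big)\equiv0\pmod{\psi^2},\qquad\text{where }\gamma=\gamma_{uv}.
\end{equation}
Let $\pi\in\F[x]$ be irreducible, with valuation $v_\pi$. If $v_\pi(\omega\gamma)<v_\pi(\psi)$, then the left side of \eqref{quad} has valuation $v_\pi(\gamma)+v_\pi(\omega\gamma)<2v_\pi(\psi)$, which is impossible. Thus $\psi\mid\omega\gamma$, and hence $\psi\mid g\gamma$. By \eqref{Rdiff}, the matrix $g(R+\tilde R)$ has entries in $\F[x]$. Taking $k=0$ and $k=1$ in \eqref{coef}, we find that $g(A)=g(B)$ and $g(A)A=g(B)B$ over $\F$. Therefore $g(A)(A+B)=0$.
\end{proof}

In the remaining lemmas $G=G(n,1/2)$, the matrix $A$ is regarded over $\F$, and $n$ is large. We call an event \emph{negligible} if its probability is $2^{-\Omega(n)}$.

\begin{lemma}\label{basic}
\textup{(i)} For every monic $f$ of degree $m$, $\Pr(\psi=f)\le(n+1)2^{-m}$.

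\textup{(ii)} For every $j\ge0$, $\Pr(\kappa(G)\ge j)\le4^{1-j}$.

\textup{(iii)} Outside a negligible event, every nonzero vector of $U^\perp$ has weight greater than $n/20$.

\textup{(iv)} Outside a negligible event, every nonzero vector whose minimal polynomial has degree at most $\sqrt n$ has weight greater than $n/4$.
\end{lemma}
\begin{proof}
(i) The polynomial $x^\epsilon f$ has degree $n-m$, and it has at most $2^d$ monic divisors of each degree $d$. By Lemmas \ref{ylem} and \ref{expose} (ii),
\begin{equation*}
\Pr(\psi=f)\le\sum_{\mu\mid x^\epsilon f}2^{\deg\mu-n}=2^{-m}\sum_{h\mid x^\epsilon f}2^{-\deg h}\le(n+1)2^{-m}.
\end{equation*}

(ii) By Lemma \ref{expose} (ii), the minimal polynomial of a fixed nonzero vector has degree at most $t$ with probability at most
\begin{equation}\label{lowdeg}
\sum_{d\le t}2^{2d-n}\le2^{2t+1-n}.
\end{equation}
Apply this to $e$ with $t=\lceil n/2\rceil-j$.

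(iii) Fix $z\notin\{0,e\}$ and put $k=\lfloor n/3\rfloor$. Reveal $w_1,\ldots,w_k$ in turn. As long as $z,w_0,\ldots,w_{i-1}$ are independent, Lemma \ref{expose} (i) shows that $z^\T w_i$ is conditionally uniform in $\F$, and that $w_i$ falls in the span of $z,w_0,\ldots,w_{i-1}$ with conditional probability at most $2^{2i+1-n}$. Hence
\begin{equation*}
\Pr(z\in U^\perp)\le2^{-k}+\sum_{i=1}^{k-1}2^{2i+1-n}\le2^{1-k}.
\end{equation*}
At most $2^{0.29n}$ vectors have weight at most $n/20$, so the union bound applies.

(iv) At most $2^{0.82n}$ vectors have weight at most $n/4$. Use \eqref{lowdeg} with $t=\sqrt n$ and the union bound.
\end{proof}

\begin{lemma}\label{typ}
Outside a negligible event, $G$ satisfies condition \textup{(i)} or \textup{(ii)} of Lemma \ref{const}.
\end{lemma}
\begin{proof}
If $n$ is even, at most $2^{(m+1)/2}$ monic polynomials of degree $m$ violate condition (i), and Lemma \ref{basic} (i) gives the result.

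Let $n$ be odd. Suppose that the multiple roots of $\psi$ have total multiplicity at least $m/7$. Then $h^2\mid\psi$ for some monic $h$ of degree at least $m/21$. By Lemma \ref{basic} (i), this has probability at most $(n+1)\sum_{d\ge m/21}2^d2^{-2d}$, and so is negligible. Otherwise $\psi$ has more than $6m/7$ simple roots. If condition (ii) then fails, we must have $\deg\gcd(\psi,\beta)\ge m/7$ for one of the six polynomials $\beta\in\{\psi_1,\psi_2,\psi_3,\psi_{12},\psi_{13},\psi_{23}\}$.

Fix one of these six choices, and take a vertex $u$ such that $\beta$ depends only on $G-u$. Condition on $G-u$. The indicator vector $b$ of the neighbourhood of $u$ is uniform in $\F^{n-1}$. By Proposition \ref{ident} (iv) and Lemma \ref{ylem}, over $\F$,
\begin{equation*}
\frac{x\psi^2}{\phi_u}=x+\sum_vb_vR^{(u)}_{vv}=x+x\big(b^\T y^{(u)}\big)^2.
\end{equation*}
So $\psi$ determines $b^\T W(G-u)$ modulo $2$. As $G-u$ has $2m$ vertices, each value of $\psi$ has conditional probability at most $2^{\kappa(G-u)-m}$. At most $\nu(\beta)2^{m-m/7}$ monic polynomials of degree $m$ share with $\beta$ a factor of degree at least $m/7$. Therefore
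\begin{equation*}
\Pr\big(\deg\gcd(\psi,\beta)\ge m/7\big)\le\Pr\big(\kappa(G-u)\ge m/14\big)+2^{-m/14}\,\mathbb{E}\,\nu(\beta).
\end{equation*}
The first term is $2^{-\Omega(n)}$ by Lemma \ref{basic} (ii). By \eqref{divs} and Lemma \ref{basic} (i), applied to a random graph of order $n-1$ or $n-2$, we have $\mathbb{E}\,\nu(\beta)=O(n^4)$. The lemma follows.
\end{proof}

\begin{lemma}\label{gcd}
For every $K\ge1$,
\begin{equation*}
\Pr\big(\deg\gcd(\psi,\omega)\ge K\big)\le2^{22}(m+1)^3\,2^{-K/2}+2^{-\Omega(n)}.
\end{equation*}
\end{lemma}
\begin{proof}
Condition on the sequence $\mathbf{w}=(w_k)_{k\ge0}$. It determines $U$ and the minimal polynomial $\mu$ of $e$. At the cost of the term $2^{-\Omega(n)}$, we consider only sequences for which the conclusion of Lemma \ref{basic} (iii) holds.

\smallskip
\noindent\textbf{Claim 1}: Each value of the sequence $(q_A(w_k))_{k\ge0}$ has conditional probability at most $2^{20-\deg\mu}$.

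Given $\mathbf{w}$, the matrix $A$ is uniform on a coset of the space $\mathcal{D}$ of alternating matrices that annihilate $U$. For $D\in\mathcal{D}$, the restriction of $q_D$ to $U$ is a linear functional, and it depends linearly on $D$. These functionals form a space of dimension $\dim U-\dim Z$, where $Z\subseteq U$ is their common kernel. It suffices to prove that $\dim Z\le20$.

Since $N_k$ is even for $k\ge1$, every $w_k$ with $k\ge1$ is orthogonal to $U$. Hence
\begin{equation}\label{iso}
U\cap e^\perp\subseteq U^\perp.
\end{equation}
Write $\circ$ for the coordinatewise product. Let $z\in Z$ and $a,b\in U^\perp$. Then $D=ab^\T+ba^\T$ belongs to $\mathcal{D}$, and
\begin{equation*}
0=q_D(z)=\sum_{i\ne j}a_ib_jz_iz_j=(a^\T z)(b^\T z)+(z\circ a)^\T b=(z\circ a)^\T b.
\end{equation*}
As $b$ is arbitrary, $z\circ a\in U$. Moreover $e^\T(z\circ a)=z^\T a=0$, so $z\circ a\in U^\perp$ by \eqref{iso}. Thus $Z$ is contained in
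\begin{equation*}
\mathcal{S}=\{z\in\F^n\colon\,z\circ U^\perp\subseteq U^\perp\}.
\end{equation*}
The space $\mathcal{S}$ contains $e$ and is closed under $\circ$. It is therefore spanned by the indicator vectors of the parts of a partition of $[n]$.

If some vector of $U^\perp$ is nonzero on a part, then its restriction to that part is a nonzero vector of $U^\perp$, so the part has more than $n/20$ elements. There are at most $19$ such parts. If all vectors of $U^\perp$ vanish at a coordinate $i$, then the unit vector $e_i$ lies in $U$. This happens for at most one $i$, since $e_i,e_j\in U$ with $i\ne j$ would give $e_i+e_j\in U^\perp$ by \eqref{iso}. Hence $\dim\mathcal{S}\le20$, and Claim 1 follows.

\smallskip
\noindent\textbf{Claim 2}: Given $\mathbf{w}$ and a monic $f$ of degree $m$, the event that $\psi=f$ and $\deg\gcd(\psi,\omega)\ge K$ leaves at most $\nu(f)2^{n-m-(K-1)/2}$ possibilities for $\omega$.

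By \eqref{series}, $\omega=x^\epsilon f^2\sum_{k\ge1}(N_k/2)x^{-k}$. The terms of $\omega$ whose degree has the parity of $n$ come from even $k$, so they are determined by $\mathbf{w}$ and $f$ through \eqref{walks}. The sum of the other terms has the form $x^{1-\epsilon}\rho^2$ with $\deg\rho<n-m$. Fix a monic divisor $h$ of $f$ with $\deg h\ge K$. If two choices $\rho_1,\rho_2$ both make $\omega$ divisible by $h$, then $h_0=h/\gcd(h,x)$ divides $(\rho_1+\rho_2)^2$. Hence $\rho_1+\rho_2$ is divisible by $\prod_\pi\pi^{\lceil v_\pi(h_0)/2\rceil}$, whose degree lies between $(K-1)/2$ and $m$. This leaves at most $2^{n-m-(K-1)/2}$ choices of $\rho$ for each $h$, and proves Claim 2.

\smallskip
By \eqref{walks} and \eqref{series}, the pair $(\psi,\omega)$ determines the sequence in Claim 1. Also, $\psi=f$ is possible only when $\mu\mid x^\epsilon f$. We multiply the bounds of the two claims and average over $\mathbf{w}$ using Lemma \ref{expose} (ii). The resulting bound is
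\begin{equation*}
\sum_f\sum_{\mu\mid x^\epsilon f}2^{\deg\mu-n}\cdot\nu(f)2^{n-m-(K-1)/2}\cdot2^{20-\deg\mu}\le2^{22-K/2}\,2^{-m}\sum_f\nu(f)^2,
\end{equation*}
where we used $\nu(x^\epsilon f)\le2\nu(f)$. The lemma now follows from \eqref{divs}.
\end{proof}

Lemmas \ref{kernel} and \ref{gcd} confine the columns of $A+B$ to a small invariant subspace. We now show that a change of this kind cannot preserve the degrees.

\begin{lemma}\label{degrees}
Outside a negligible event, there is no pair $(V,D)$ with the following properties.

\textup{(i)} $V\subseteq\F^n$ is an $A$-invariant subspace of dimension at most $\sqrt n/10$, and its nonzero vectors have weight greater than $n/4$.

\textup{(ii)} $D$ is a nonzero alternating matrix whose columns lie in $V$.

\textup{(iii)} Each vertex has the same degree in $G$ as in the graph whose adjacency matrix over $\F$ is $A+D$.
\end{lemma}
\begin{proof}
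Fix a subspace $V$ of dimension $d\le\sqrt n/10$ satisfying the weight condition, a matrix $D$ as in (ii), and a linear map $T\colon V\to V$. By Lemma \ref{expose} (i), the restriction of $A$ to $V$ equals $T$ with probability at most $2^{-nd+d(d+1)/2}$. Assume that this event is nonempty, and condition on it.

\smallskip
\noindent\textbf{Claim}: Property (iii) has conditional probability at most $(3/4)^{\lfloor n/8\rfloor-d}$.

Some column of $D$ has weight greater than $n/4$. So more than $n/4$ rows of $D$ are nonzero, and by symmetry each of them has weight greater than $n/4$. Let $X$ consist of the indices of $\lfloor n/8\rfloor$ such rows, and let $Y=[n]\setminus X$. Let $C_X\subseteq\F^X$ and $C_Y\subseteq\F^Y$ be the orthogonal complements of the projections of $V$ to $X$ and to $Y$. Both have codimension at most $d$. Let $M$ be a uniformly random $X\times Y$ matrix with columns in $C_X$ and rows in $C_Y$. The alternating matrix
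\begin{equation*}
\hat M=\begin{bmatrix}0&M\\M^\T&0\end{bmatrix}
\end{equation*}
annihilates $V$, so adding it to $A$ does not change the conditional distribution. It is thus enough to bound the probability of (iii) when $A=A_0+\hat M$ with $A_0$ fixed. Choose $X'\subseteq X$ such that the projection $C_X\to\F^{X'}$ is bijective. Then $|X'|\ge|X|-d$, and the rows of $M$ indexed by $X'$ are independent and uniform in $C_Y$.

Let $u\in X'$, and let $J$ be the intersection of $Y$ with the support of row $u$ of $D$. Then $|J|>n/8>2d$. The degree of $u$ is preserved precisely when row $u$ of $A$ has ones at exactly half of the positions in the support of row $u$ of $D$. The entries of this row in $X$ are fixed, so the condition prescribes the weight of its restriction $z$ to $J$.

The vector $z$ is uniform on a coset of a subspace $C\subseteq\F^J$ with $\dim C\ge|J|-d>|J|/2$. Such a subspace is not self-orthogonal, so there are $a,b\in C$ with $a^\T b=1$. For every $z$,
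\begin{equation*}
\wt(z)-\wt(z+a)-\wt(z+b)+\wt(z+a+b)\equiv2\wt(a\circ b)\equiv2\pmod4.
\end{equation*}
These four weights are identically distributed and are never all equal. Hence each takes the prescribed value with probability at most $3/4$. Independence over $u\in X'$ proves the Claim.

\smallskip
For a given $d$ there are at most $2^{nd}$ choices of $V$ and $2^{d^2}$ choices of $T$. If the columns of a matrix $L$ form a basis of $V$, then $D=LD_0L^\T$ for an alternating matrix $D_0$ of order $d$, so there are at most $2^{d(d-1)/2}$ choices of $D$. The total probability is therefore at most
\begin{equation*}
\sum_{d\le\sqrt n/10}2^{2d^2}(3/4)^{\lfloor n/8\rfloor-d}\le2^{0.02n-0.05n+o(n)},
\end{equation*}
as required.
\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\lfloor\sqrt n/30\rfloor$ and $g=\gcd(\psi,\omega)$. Consider the event that $\deg g<K$, that $\kappa(G)<K$, and that the conclusions of Lemmas \ref{basic} (iv), \ref{typ} and \ref{degrees} hold. By those lemmas, Lemma \ref{basic} (ii) and Lemma \ref{gcd}, this event fails with probability at most
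\begin{equation*}
2^{22}(m+1)^32^{-K/2}+4^{1-K}+2^{-\Omega(n)},
\end{equation*}
which is less than $2^{-\sqrt n/100}$ for large $n$.

Suppose that the event occurs. Let $H$ be any graph with $\mathcal{P}(H)=\mathcal{P}(G)$, labelled as at the beginning of this section. Lemma \ref{const} gives $4\mid c$. By Lemma \ref{kernel}, the columns of the alternating matrix $D=A+B$ over $\F$ lie in the $A$-invariant subspace $V=\ker g(A)$, and $\dim V\le3K\le\sqrt n/10$. The minimal polynomial of a vector of $V$ divides $g$, so every nonzero vector of $V$ has weight greater than $n/4$. Each vertex has the same degree in $G$ and in $H$. Lemma \ref{degrees} therefore forces $D=0$. Since $A$ and $B$ are $(0,1)$-matrices, $A=B$.
\end{proof}

\section{Applications and future work}\label{dis}
The lemmas on arbitrary pairs of graphs also give a criterion that can be checked for a single graph. Wang \cite{wang2017} showed that the oddness of the integer $2^{-\lfloor n/2\rfloor}\det W(G)$ excludes the prime $2$ from the levels associated with generalized cospectral mates. For the polynomial deck the same condition is useful on its own, with no restriction at the odd primes.

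\begin{theorem}\label{crit}
Let $G$ be a graph of order $n\ge3$ such that $2^{-\lfloor n/2\rfloor}\det W(G)$ is odd.

\textup{(i)} If $\mathcal{P}(H)=\mathcal{P}(G)$ and $\phi_H(0)\equiv\phi_G(0)\pmod4$, then $H\cong G$.

\textup{(ii)} If $G$ satisfies either condition of Lemma \ref{const}, then it is determined by its polynomial deck. This is the case when $4\mid n$, and also when $n$ is even and $G$ has an odd number of edges.
\end{theorem}
\begin{proof}
(i) We use the following observation. If a series $\sum_{k\ge0}h_kx^{-k-1}$ over $\F$ becomes a polynomial on multiplication by a nonzero polynomial of degree less than $2m$, then the matrix $(h_{i+j})_{0\le i,j<2m}$ is singular. Indeed, the coefficient vector of the multiplier lies in its kernel. Note also that $W(G)^\T W(G)=(N_{i+j})_{0\le i,j<n}$.

Suppose that $n$ is odd. Divide every row of $W(G)^\T W(G)$ except the first by $2$. The resulting matrix has odd determinant, and its first row is $(1,0,\ldots,0)$ modulo $2$. Hence $(N_{i+j+2}/2)_{0\le i,j<2m}$ is nonsingular over $\F$. By \eqref{series}, $\omega/\psi^2$ differs by a constant from $\sum_{k\ge0}(N_{k+2}/2)x^{-k-1}$. The observation shows that $\gcd(\omega,\psi)=1$.

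Suppose that $n$ is even. Then all $N_k$ are even, and $(N_{i+j}/2)_{0\le i,j<2m}$ is nonsingular over $\F$. Let $f\in\F[x]$ be the reduction of the integral polynomial $\phi F/2$. Since $f/\psi^2=\sum_{k\ge0}(N_k/2)x^{-k-1}$, we get $\gcd(f,\psi)=1$. By Lemma \ref{Flem}, $\omega=xf+m\psi^2$. So for an irreducible factor $\pi$ of $\psi$, we have $v_\pi(\omega)=1$ if $\pi=x$, and $v_\pi(\omega)=0$ otherwise.

In both cases, $v_\pi(\omega)=v_\pi(x^{1-\epsilon})\le1$ for every irreducible factor $\pi$ of $\psi$. Label $H$ as in Sec.~\ref{pf}. If $v_\pi(\gamma_{uv})<v_\pi(\psi)$, then the left side of \eqref{quad} has valuation $2v_\pi(\gamma_{uv})+v_\pi(\omega)<2v_\pi(\psi)$, a contradiction. Hence $\psi\mid\gamma_{uv}$, and $\gamma_{uv}=0$ because $\deg\gamma_{uv}<m$. By \eqref{Rdiff}, $R=\tilde R$ over $\F$, and so $A=B$.

(ii) The first statement follows from (i) and Lemma \ref{const}. If $4\mid n$, then $\psi$ contains the even power $x^m$. If $n\equiv2\pmod4$ and the number of edges is odd, then $\psi$ contains the even power $x^{m-1}$, where $m-1\ge2$. In both cases condition (i) of Lemma \ref{const} holds.
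\end{proof}

\noindent\textbf{Example 1}. The graph in \cite[Example 1]{wlw} has $10$ vertices and $25$ edges. It is computed there that $2^{-5}\det W=3^4\times19$ and that the graph has two generalized cospectral mates. Thus it is not determined by the pair $(\phi_G,\phi_{\overline G})$. By Theorem \ref{crit} (ii), it is determined by its polynomial deck.

\medskip
Theorem \ref{main} can also be stated in terms of closed walks.

\begin{corollary}
Almost every graph of order $n$ is determined up to isomorphism, among graphs of order $n$, by the multiset of the sequences $\big((A^k)_{uu}\big)_{0\le k<n}$, $u\in V(G)$.
\end{corollary}
\begin{proof}
Summing over $u$ gives the traces of $A,\ldots,A^{n-1}$. By Newton's identities these determine $\phi$ up to its constant term. In the product $\phi_u=\phi R_{uu}$, that constant term and the numbers $(A^k)_{uu}$ with $k\ge n$ contribute only to negative powers of $x$. So the data determine $\mathcal{P}(G)$, and Theorem \ref{main} applies.
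\end{proof}

Our probabilistic estimates use the uniform distribution of $A$ over $\F$, so they do not cover edge probabilities other than $1/2$. For individual graphs, the obstacle left by Theorem \ref{crit} is the residue of the constant term modulo $4$. Proposition \ref{spier} supplies it for every even $n$. For odd $n$ we have recovered it only under condition (ii) of Lemma \ref{const}, and we expect that this condition can be dropped.

\begin{conjecture}
Every graph $G$ of odd order $n\ge3$ for which $2^{-\lfloor n/2\rfloor}\det W(G)$ is odd is determined by its polynomial deck.
\end{conjecture}

\end{document}
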